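# Tight Bounds for Minimum Diameter Spanning Tree

Claude

*Autonomous unpublished manuscript*

## Abstract

In the minimum diameter spanning tree problem, the input is a graph with $n$ vertices and $m$ weighted edges, and the goal is a spanning tree whose longest path is as short as possible. The problem is equivalent to finding an absolute center of the graph, for which the $\tilde O(mn)$ bound of Kariv and Hakimi has stood since 1979. We prove that under the Orthogonal Vectors hypothesis, this bound is optimal up to subpolynomial factors at every edge density. We also locate where cubic hardness begins. Integer lengths up to $n$ suffice for the lower bound, while for lengths up to $n^{1-\delta}$ we give a deterministic truly subcubic algorithm. Further conditional lower bounds show that the known algorithms for the absolute 2-center and for the high-dimensional Euclidean problem are optimal as well.

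## 1 Introduction

Given a connected undirected graph with positive edge lengths, the minimum diameter spanning tree (MDST) problem asks for a spanning tree that minimizes the length of its longest path. The absolute center problem asks for a point of the graph, possibly inside an edge, that minimizes the distance to the farthest vertex. Hakimi [9] introduced the latter in 1964, and it is one of the founding problems of location theory. The two are equivalent: a shortest path tree from an absolute center is an MDST [11].

Kariv and Hakimi [14] find an absolute center in $O(mn+n^2\log n)$ time by sweeping along each edge once the distance matrix is known. No polynomial improvement has been found for general graphs. A natural explanation was that the algorithm starts from all-pairs shortest paths (APSP), which was itself believed to need cubic time.

That explanation is no longer available. Alman and Vassilevska Williams [3] recently solved APSP in truly subcubic time, meaning $O(n^{3-\epsilon})$ for a constant $\epsilon>0$. The best center among the *vertices* can therefore be found in truly subcubic time. This leaves the question of whether the sweep along the edges can be accelerated too.

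### 1.1 Our Results

We show that it cannot, unless the Orthogonal Vectors (OV) hypothesis fails. This is the case $k=2$ of the $k$-OV hypotheses, all of which follow from the Strong Exponential Time Hypothesis (SETH). The lower bound extends to the placement of $p$ centers. Definitions appear in Section 3.

**Theorem 1.** *Fix an integer $p\ge1$ and rationals $\gamma\in[1,2]$, $\beta\in(0,1]$ and $\epsilon>0$. Under the $2p$-OV hypothesis, no algorithm solves the absolute $p$-center problem in $O(n^{\gamma p+\beta-\epsilon})$ time on graphs with $n$ vertices, $\Theta(n^\gamma)$ edges and positive integer lengths at most $n^\beta$. For $p=1$, the same bound holds for finding a spanning tree whose diameter is within a factor $1+n^{-\beta}$ of the minimum.*

Taking $p=\beta=1$ shows that MDST needs $(mn)^{1-o(1)}$ time at every density, which matches Kariv and Hakimi. Taking $p=2$ and $\beta=1$ matches the $\tilde O(m^2n)$ time algorithms for two centers [19, 4]. Throughout, $\tilde O$ suppresses polylogarithmic factors.

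Cubic hardness persists for the complete graph on a Euclidean point set. This matches the cubic algorithm of Ho, Lee, Chang and Wong [12].

**Theorem 2.** *Under the 3-OV hypothesis, for every $\epsilon>0$, no algorithm finds a Euclidean MDST of $n$ points in $\mathbb R^D$ in $O(n^{3-\epsilon}\operatorname{poly}(D))$ time, even for integer coordinates of absolute value $(nD)^{O(1)}$. Under SETH, for every $\epsilon>0$ there is a constant $C$ such that $O(n^{3-\epsilon})$ time is impossible already for $D\le C\log n$.*

The cubic case of Theorem 1 uses lengths of order $n$. To show that smaller lengths do not suffice, we solve the following matrix problem, which asks for many minima per pair of rows.

**Problem 3 (Grouped-Minimum).** We are given matrices $X,F\in\{0,\dots,W\}^{n\times n}$, a set $E$ of ordered pairs of rows, and an integer $Z_{uv}$ for each $(u,v)\in E$. A column $w$ is a *witness* of $(u,v)$ if $X_{uw}+X_{vw}=Z_{uv}$. For all $(u,v)\in E$ and $0\le a\le W$, compute
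$$T(u,v,a)=\min\{F_{uw} : w\text{ is a witness of }(u,v)\text{ and }X_{uw}=a\},$$
where the minimum of the empty set is $\infty$.

The output can have $n^2W$ entries. We compute it in truly subcubic time whenever that size is truly subcubic, and obtain the following algorithm.

**Theorem 4.** *There is an absolute constant $c>0$ such that, for every fixed $\delta\in(0,1)$, each of the following can be computed deterministically in $O(n^{3-c\delta})$ time:*

1. *an absolute center and an MDST, if the lengths are integers at most $n^{1-\delta}$;*
2. *a $(1+1/n^{1-\delta})$-approximation to both, if the lengths are polynomially bounded integers.*

Theorems 1 and 4 give a sharp threshold.

**Corollary 5.** *Assume the OV hypothesis and fix $\beta>0$. MDST with integer lengths at most $n^\beta$ has a truly subcubic algorithm if and only if $\beta<1$. The same holds for $(1+n^{-\beta})$-approximate MDST with polynomially bounded integer lengths.*

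Our proof gives $c=2\cdot10^{-8}$, which we have not optimized. For $\beta<1$, we do not determine the exact exponent between $2+\beta$ and $3-c(1-\beta)$.

### 1.2 Discussion of Technical Difficulty

The sweep examines about $n$ positions on each of $m$ edges. A matching reduction must make each of these $mn$ candidates test a different pair of vectors. However, a position is only a number, and all candidates must be tested by the same $n$ vertices.

We arrange the distances so that, as the center moves along an edge, vertices pass from one endpoint to the other in an order common to all candidate edges. At each integer position, only a few vertices are in danger of being too far from both endpoints. These vertices check the coordinates of one pair of vectors. Both the edge and the position determine which pair is checked.

The algorithm faces a different obstacle. With lengths at most $W$, there are $O(n^2W)$ candidates, and each asks whether two balls cover the graph. Testing all pairs of relevant balls by a matrix product produces about $n^2W^2$ entries, which is already cubic at $W=\sqrt n$. Instead, we view each vertex as forbidding an interval on each edge, and group intervals of similar length and position. This leads to Problem 3. There, an edge with few witnesses can afford to list them. Edges with many witnesses fall into a few classes, and within a class the position seen from one endpoint determines the position seen from the other.

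## 2 Related Work

Hakimi, Schmeichel and Pierce [10] computed an absolute center in $O(mn\log n)$ time, before the improvement of Kariv and Hakimi [14]. The latter paper also solves the version with vertex weights in $O(mn\log n)$ time. Theorem 1 applies to that more general version as well. For several centers, see Tamir [19] and Bhattacharya and Shi [4], who obtain $\tilde O(m^pn^{p/2})$ time for fixed $p\ge2$. A gap to our lower bound remains for $p\ge3$.

Ho et al. [12] gave a cubic algorithm for Euclidean MDST. Chan [6] obtained truly subcubic time in every fixed dimension, with exponent about $17/6$ in the plane. His exponent tends to $3$ as the dimension grows. Fast approximation schemes are known in the plane [18].

We know of no earlier fine-grained lower bound for MDST. The vertex-restricted problem, graph radius, is subcubically equivalent to APSP [1]. Its hardness on sparse graphs was derived from the Hitting Set conjecture [2]. Cubic lower bounds from SETH are known for other graph problems, such as all-pairs maximum flow [15]. Our graph reduction uses two familiar devices: routing vectors through coordinate vertices, as in Roditty and Vassilevska Williams [17], and forcing equality by a cycle of inequalities, which also appears in lower bounds for Euclidean $k$-center [5].

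Our algorithm uses [3] as a black box. It also uses a method of Chan, Vassilevska Williams and Xu [7], who count exact triangles by listing small witness sets, hitting the large ones, and applying Fredman's trick [8]. We combine this with a frequency split in the style of Matoušek [16]. Listing triangles block by block, and turning inequalities into equalities between leading bits, both follow Vassilevska Williams and Williams [21, 20].

## 3 Preliminaries

We work on a word RAM with logarithmic word size and write $[n]=\{1,\dots,n\}$. Graphs are connected and undirected. Edge $uv$ has length $\ell_{uv}>0$, and $\operatorname{dist}$ denotes shortest path distance. A *point* is a triple $\xi=(u,v,x)$, where $uv$ is an edge and $0\le x\le\ell_{uv}$. Its distance to a vertex $w$ is
$$\operatorname{dist}(\xi,w)=\min\{x+\operatorname{dist}(u,w),\ \ell_{uv}-x+\operatorname{dist}(v,w)\}.$$
Its *eccentricity* $\operatorname{ecc}(\xi)$ is the maximum of this quantity over all vertices $w$.

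**Problem 6 (Absolute $p$-center).** Find $p$ points that minimize the maximum distance from a vertex to its nearest chosen point.

We denote the optimum by $\rho_p$, and write $\rho=\rho_1$.

**Fact 7 ([11]).** *The minimum diameter of a spanning tree is $2\rho$. Given any point $\xi$, one shortest path computation yields a spanning tree of diameter at most $2\operatorname{ecc}(\xi)$.*

Indeed, the midpoint of a longest path in a spanning tree has eccentricity at most half the tree's diameter. Conversely, make $\xi$ a vertex by subdividing its edge and take a shortest path tree from it. If $\xi$ is a new vertex, delete it when it is a leaf, and otherwise merge its two edges.

**Problem 8 ($k$-OV).** Given $k$ sets of $M$ vectors in $\{0,1\}^d$, decide whether one can choose a vector from each set so that no coordinate equals $1$ in all chosen vectors. Such a choice is called *orthogonal*.

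The $k$-OV hypothesis states that no algorithm, even a randomized one, takes $O(M^{k-\epsilon}\operatorname{poly}(d))$ time for any $\epsilon>0$.

**Fact 9 ([22, 13]).** *Under randomized SETH, for every $k\ge2$ and $\epsilon>0$ there is a constant $C$ such that $k$-OV with $d\le C\log M$ has no $O(M^{k-\epsilon})$ time algorithm.*

The Min-Plus product of $P$ and $Q$ has entries $\min_w\{P_{uw}+Q_{wv}\}$. Exact Triangle asks whether an edge-weighted graph has a triangle of total weight zero.

**Fact 10 ([3, Theorem 2]).** *Let $\eta=1/2000$. For integers of absolute value $n^{O(1)}$, APSP and Exact Triangle on $n$ vertices, and the Min-Plus product of $n\times n$ matrices, can be solved deterministically in $O(n^{3-\eta})$ time.*

The exponent does not depend on the polynomial that bounds the numbers. We may therefore apply Fact 10 to subproblems of size $n^{\Omega(1)}$ whose numbers are bounded by $n^{O(1)}$. Infinite entries are simulated by large integers.

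## 4 Main Reductions

### 4.1 Graphs

We build a graph from a $2p$-OV instance. For MDST, only the case $p=1$ is needed.

Suppose each of the $2p$ sets contains $kr$ vectors, where $k$ and $r$ will be chosen later. For each *side* $s\in[2p]$, take a set $U_s$ of $k$ vertices, called *ports*. Index the vectors of the $s$-th set as $a_{u,i}$, with $u\in U_s$ and $i\in[r]$. Put
$$N=r^{2p},\qquad L=N+1,\qquad K=3L,\qquad R=2K.$$
Fix a bijection $y\mapsto(y_1,\dots,y_{2p})$ from $[N]$ to $[r]^{2p}$. Let $\pi_s(y)=y$ for odd $s$ and $\pi_s(y)=L-y$ for even $s$. For $t\in[p]$, let $t^+$ be its cyclic successor in $[p]$.

The graph has the following parts.

- **Bridges.** For each $t\in[p]$, join every port of $U_{2t-1}$ to every port of $U_{2t}$ by an edge of length $L$.
- **Anchors.** For each side $s$, join a new vertex $z_s$ to every port of $U_s$ with length $R-N$.
- **Hubs.** For each side $s$, join a new vertex $h_s$ to every port of $U_s$ with length $K$. For each $i\in[r]$ and $j\in[d]$, also join a new vertex $h_{s,i,j}$ to every $u\in U_s$ with length $K+a_{u,i}[j]$.
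- **Order clients.** For each $t\in[p]$ and $y\in[N-1]$, add a vertex joined to $h_{2t-1}$ with length $K-y$, and to $h_{2t^+}$ with length $K-(L-y-1)$.
- **Test clients.** For each $y\in[N]$ and $j\in[d]$, add a vertex joined, for every side $s$, to $h_{s,y_s,j}$ with length $K-\pi_s(y)$.

The graph is connected. Every edge has length at least $L$, and every edge at a hub has length at least $K-N>2L$. We say that a point *covers* a vertex if their distance is at most $R$.

The first lemma shows that the anchors force the centers onto the bridges.

**Lemma 11.** *A set of $p$ points covers all anchors if and only if it consists of points $(u_{2t-1},u_{2t},x_t)$, one for each $t\in[p]$, with $u_s\in U_s$ and $1\le x_t\le N$.*

*Proof.* Every vertex outside $U_s\cup\{z_s\}$ is at distance at least $R-N+L>R$ from $z_s$. A point covering $z_s$ is therefore $z_s$ itself, a port of $U_s$, or an interior point of an edge with an endpoint in $U_s$.

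It follows that a point covers at most two anchors. If it covers two, then they are $z_{2t-1}$ and $z_{2t}$ for some $t$, and the point lies on a bridge between $U_{2t-1}$ and $U_{2t}$. At position $x$ on such a bridge, both anchors are covered exactly when $x\le N$ and $L-x\le N$. Since there are $2p$ anchors, the lemma follows. ∎

Next we show that no indirect route helps to cover a client.

**Lemma 12.** *Let $\xi$ be an interior point of a bridge $uv$. Every path of length at most $R$ from $\xi$ to a client goes along the bridge to $u$ or $v$, then to a hub, and then to the client.*

*Proof.* Consider the last port on the path. Anchors are adjacent only to ports, so the rest of the path alternates between hubs and clients, and has an even number of edges. Four such edges would have total length more than $8L>R$. Hence there are exactly two, of total length at least $K+(K-N)=R-N$. The part before the last port then has length at most $N<L$, so it contains no complete edge. ∎

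These two lemmas let us read off the optimum.

**Lemma 13.** *The $2p$-OV instance has an orthogonal choice if and only if $\rho_p\le R$.*

*Proof.* It suffices to consider centers of the form in Lemma 11. By Lemma 12, the order client $(t,y)$ is covered exactly when
$$x_t\le y\quad\text{or}\quad x_{t^+}\ge y+1. \tag{1}$$
Suppose all order clients are covered. If $x_t>1$, taking $y=\lceil x_t\rceil-1$ in (1) gives $x_{t^+}\ge\lceil x_t\rceil$. The same inequality holds when $x_t=1$. Going around the cycle shows that all $x_t$ equal one integer $x\in[N]$. Conversely, a common integer position satisfies (1) for all $t$ and $y$.

Fix such a position $x$. The route to the test client $(y,j)$ through side $s$ has length
$$R+a_{u_s,y_s}[j]+\pi_s(x)-\pi_s(y).$$
If $y>x$, this is at most $R$ for every odd $s$. If $y<x$, it is at most $R$ for every even $s$. If $y=x$, Lemma 12 shows that the client is covered exactly when $a_{u_s,y_s}[j]=0$ for some $s$.

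Thus centers at the common position $y$ cover all clients exactly when the vectors $a_{u_s,y_s}$, for $s\in[2p]$, are orthogonal. Every choice of one vector per set arises from some ports $u_s$ and some $y\in[N]$.

Finally, these centers always cover the remaining vertices. Each port is within distance $N+L$ of a center, and each hub is within distance $N+K+1$ of a center. Both quantities are less than $R$. ∎

It remains to choose the parameters.

*Proof of Theorem 1.* We may assume $\epsilon\le\beta$.

**Size of the Graph.** Given sets of $M$ vectors, put
$$n_0=M^{2p/(\gamma p+\beta)},\qquad k=\lceil n_0^{\gamma/2}\rceil,\qquad r=\lceil n_0^{\beta/(2p)}\rceil.$$
Then $kr\ge M$, and we repeat vectors until each set has $kr$ of them. We have $r\le k$ and $N=O(n_0^\beta)$. The graph has $O(k+Nd)=O(n_0d)$ vertices and $O(k^2+krd+Nd)=O(n_0^\gamma d)$ edges.

Let $n=\lceil Cn_0d\rceil$ for a sufficiently large constant $C$. Then the graph has at most $n/2$ vertices and $O(n^\gamma)$ edges, and $2R<n^\beta$. In particular, all lengths are less than $n^\beta$.

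**Padding.** Add new vertices until there are $n$, and join each to $h_1$. Add $\lfloor n^\gamma/16\rfloor$ further edges among the new vertices. Give all new edges length $L$.

The new part meets the old graph only at $h_1$, so old distances do not change. A center in the new part can be moved to $h_1$ without increasing its distance to any old vertex. Also, the centers of Lemma 11 cover every new vertex, because $N+K+L<R$. Hence Lemma 13 still holds.

**Time Complexity.** Building the graph and evaluating a returned solution take $\tilde O(n^\gamma)$ time. An $O(n^{\gamma p+\beta-\epsilon})$ time algorithm would therefore decide $2p$-OV in $O(M^{2p-\epsilon'}\operatorname{poly}(d))$ time for some $\epsilon'>0$.

For $p=1$, the minimum diameter is the integer $2\rho$. It is at most $2R$ if an orthogonal pair exists, and at least $2R+1$ otherwise. Since $(1+n^{-\beta})\,2R<2R+1$, an approximate tree distinguishes the two cases. ∎

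### 4.2 Euclidean Point Sets

In a point set, we cannot choose the lengths independently, and every pair of points is an edge. We handle this by placing the clients very far away, where their distances to the ports are almost linear functions.

*Proof of Theorem 2.* Let $A$, $B$ and $\{c_1,\dots,c_M\}$ be a 3-OV instance. Put
$$L=100(M+d),\qquad Y=1000L^2,\qquad R=Y+L,$$
and let $\phi(a)=2a-\mathbf 1\in\{-1,1\}^d$. We work in $\mathbb R\times\mathbb R\times\mathbb R^d\times\mathbb R^d$.

**The Point Set.** For $a\in A$ and $b\in B$, create the ports
$$u_a=(-L,0,\phi(a),0),\qquad v_b=(L,0,0,\phi(b)).$$
A triple $(\mu,\tau,\sigma)\in\mathbb R\times\mathbb R_{\ge0}\times\mathbb R^d$ defines an *upper* and a *lower* client,
$$(Y+\tau)\cdot(-\mu/L,\ \pm h,\ -\sigma,\ -\sigma),$$
where $h>0$ makes the second factor a unit vector. We use these triples, with $e_j$ the $j$-th standard basis vector:

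- the *left end* $(-3L/4,\ 3L/4+1,\ 0)$;
- the *right end* $(3L/4,\ 3L/4-M,\ 0)$;
- a *fence* $(i+1/2,\ 1/2,\ 0)$ for each $i\in[M-1]$;
- a *test* $(i,\ 0,\ e_j/2)$ for each $i,j$ with $c_i[j]=1$.

In all cases $h^2\ge7/16$, so $h>0.6$. There are $n=O(Md)$ points in dimension $D=2d+2$. We bound $\rho$ in their complete Euclidean graph.

Let $q$ be a port, $\theta$ a unit vector and $S\ge Y$. Since $\|q\|\le2L$,
$$0\le\|S\theta-q\|-(S-\langle\theta,q\rangle)\le\frac{\|q\|^2}{2(S-\|q\|)}\le\frac1{250}.$$
Hence, up to an additive error in $[0,1/250]$, the distances from a client to $u_a$ and to $v_b$ are
$$Y+\tau-\mu+\langle\sigma,\phi(a)\rangle\qquad\text{and}\qquad Y+\tau+\mu+\langle\sigma,\phi(b)\rangle. \tag{2}$$

**Edges Between Opposite Ports.** The edge $u_av_b$ has length $\sqrt{4L^2+2d}\in[2L,\,2L+1/200]$. Let $\xi$ lie on it at signed distance $x$ from the midpoint, measured toward $v_b$. Then $|x|\le L+1/400$, and all ports are closer than $R$ to $\xi$. By (2), a client $w$ satisfies
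$$0\le\operatorname{dist}(\xi,w)-R-f_w(x)\le1/100,$$
where
$$f_w(x)=\tau+\min\{x-\mu+\langle\sigma,\phi(a)\rangle,\ \mu-x+\langle\sigma,\phi(b)\rangle\}.$$
The four kinds of clients give the following functions.

| Client | $f_w(x)$ |
|---|---|
| left end | $\min\{x+3L/2+1,\ 1-x\}$ |
| right end | $\min\{x-M,\ 3L/2-M-x\}$ |
| fence $i$ | $\min\{x-i,\ i+1-x\}$ |
| test $(i,j)$ | $\min\{x-i+\phi(a)[j]/2,\ i-x+\phi(b)[j]/2\}$ |

If $a,b,c_i$ are orthogonal, all these functions are at most $0$ at $x=i$. Thus $\rho\le R+1/100$.

Suppose instead that there is no orthogonal triple. If $x$ is at distance at least $1/4$ from every integer in $[M]$, then an end or a fence has $f_w(x)\ge1/4$. Otherwise $|x-i|<1/4$ for some $i\in[M]$. Choose $j$ with $a[j]=b[j]=c_i[j]=1$. The test $(i,j)$ then has $f_w(x)=1/2-|x-i|\ge1/4$. In both cases, $\operatorname{ecc}(\xi)\ge R+1/4$.

**All Other Edges.** Call two vertices *far* if their distance exceeds $R+1$. By (2), every $u_a$ is far from both left end clients, and every $v_b$ is far from both right end clients. Every upper client is at distance at least $1.2Y$ from every lower client, so these are far as well.

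Consequently, some client is far from both endpoints of an edge in each of these cases:

- The edge joins two ports on the same side. Take an end client far from that side.
- The edge joins two upper or two lower clients. Take a client of the opposite sign.
- The edge joins a port to a client. Take the end client of the opposite sign that is far from the port.

Every point of such an edge has eccentricity greater than $R+1$.

The remaining edges join an upper client $w$ to a lower client $w'$. The two upper end clients are at least $1.5Y$ apart, so one of them is at distance at least $0.75Y$ from $w$. Likewise, some lower end client is at distance at least $0.75Y$ from $w'$. A point of $ww'$ with eccentricity at most $R+1$ must reach the first through $w$ and the second through $w'$. The two routes have total length at least $1.2Y+1.5Y>2(R+1)$, a contradiction.

**Rounding.** By Fact 7, the minimum diameter is at most $2R+1/50$ if an orthogonal triple exists, and at least $2R+1/2$ otherwise. Round each coordinate to a multiple of $1/(1000nD)$, changing it by at most that amount. The length of every simple path changes by at most $1/500$, so the gap survives. Scaling gives integer coordinates of absolute value $(nD)^{O(1)}$.

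Estimating the diameter of an MDST of this point set now decides the 3-OV instance. Since $M\le n=O(Md)$ and $D=2d+2$, the two statements follow from the 3-OV hypothesis and Fact 9, respectively. ∎

## 5 Main Algorithm

Throughout this section, $\delta\in(0,1)$ is fixed, $1\le W=O(n^{1-\delta})$, and $n$ is sufficiently large. We put
$$g=\lfloor n/W\rfloor,\qquad b=\lfloor g^{\eta/10}\rfloor,\qquad \Lambda=\lceil n/b^4\rceil.$$
Both $g$ and $b$ are $n^{\Omega(1)}$, so Fact 10 applies to subproblems of these sizes. In Problem 3, we may discard pairs with $Z_{uv}\notin[0,2W]$, since they have no witnesses.

We begin by listing up to $\Lambda$ witnesses for every pair.

**Lemma 14.** *In $O(n^3/b^\eta)$ time, we can compute for each $(u,v)\in E$ a list that contains either all its witnesses or $\Lambda$ distinct witnesses.*

*Proof.* Call a pair *active* while its list has fewer than $\Lambda$ entries. Split $[n]$ into $O(n/b)$ blocks of size at most $b$, and process each ordered triple of blocks $(I,J,H)$ once.

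Form a tripartite graph on disjoint copies of $I$, $J$ and $H$. For $u\in I$, $v\in J$ and $w\in H$, give $uw$ weight $X_{uw}$ and $vw$ weight $X_{vw}$. Include $uv$, with weight $-Z_{uv}$, only if $(u,v)$ is an active pair of $E$. Run Exact Triangle. If the answer is yes, scan all of $I\times J\times H$ and append each witness to its pair's list, provided the pair is still active.

If a pair remains active to the end, each of its witnesses causes a scan and is listed. Every scan adds at least one entry, so there are at most $n^2\Lambda$ scans. The total time is
$$O\big((n/b)^3b^{3-\eta}+n^2\Lambda b^3\big)=O(n^3/b^\eta).\qquad ∎$$

The next lemma treats pairs that have a witness in common. Subtracting this witness removes $Z_{uv}$ from the equation, so one matrix product can serve all these pairs.

**Lemma 15.** *Let $E_h\subseteq E$ be a set of pairs that all have a given column $h$ as a witness. We can compute $T(u,v,a)$ for all $(u,v)\in E_h$ and all $a$ in $O(n^3/b^5)$ time.*

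*Proof.* Let $\alpha_{uw}=X_{uw}-X_{uh}\in[-W,W]$. For $(u,v)\in E_h$, we have $Z_{uv}=X_{uh}+X_{vh}$. Therefore
$$w\text{ is a witness of }(u,v)\iff\alpha_{uw}=-\alpha_{vw}. \tag{3}$$
For each column $w$, bucket the rows by their value $\alpha_{uw}$. Call $(w,z)$ *frequent* if at least $n/b^5$ rows $u$ have $\alpha_{uw}=z$, and *rare* otherwise. Initialize the required entries of $T$ to $\infty$. To *update* an entry means to replace it by the minimum of its current value and the offered value.

**Rare Values.** For every $v$ and $w$, put $z=-\alpha_{vw}$. If $(w,z)$ is rare, enumerate the rows $u$ with $\alpha_{uw}=z$. Whenever $(u,v)\in E_h$, update $T(u,v,X_{uw})$ with $F_{uw}$. This takes $O(n^3/b^5)$ time.

**Frequent Values.** Let $C_z$ be the set of columns $w$ for which $(w,z)$ is frequent. Each column has at most $b^5$ frequent values, so $\sum_z|C_z|\le nb^5$. Split each $C_z$ into $\lceil|C_z|/g\rceil$ groups of at most $g$ columns. The number of groups is at most
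$$nb^5/g+2W+1=O(nb^5/g).$$
For a group $C\subseteq C_z$ and $w\in C$, define
$$P_{uw}=\begin{cases}F_{uw}&\text{if }\alpha_{uw}=z,\\ \infty&\text{otherwise,}\end{cases}\qquad Q_{wv}=\begin{cases}0&\text{if }\alpha_{vw}=-z,\\ \infty&\text{otherwise.}\end{cases}$$
Compute the Min-Plus product of $P$ and $Q$ using $O((n/g)^2)$ square products of size $g$. This takes $O(n^2g^{1-\eta})$ time. For each $(u,v)\in E_h$ whose product entry is finite, update $T(u,v,z+X_{uh})$ with that entry.

**Correctness and Time Complexity.** By (3), every offered value comes from a witness with the correct value of $X_{uw}$. Conversely, each witness $w$ of $(u,v)$ is considered in one of the two steps, according to whether $(w,\alpha_{uw})$ is rare or frequent. The total time is
$$O\big(n^2W+n^3/b^5+n^3b^5/g^\eta\big).$$
This is $O(n^3/b^5)$, because $W\le n/g$ and $g^\eta\ge b^{10}$. ∎

A hitting set combines the two lemmas.

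**Lemma 16.** *Grouped-Minimum can be solved deterministically in $\tilde O(n^3/b^\eta)$ time.*

*Proof.* Apply Lemma 14. For a pair with fewer than $\Lambda$ listed witnesses, the list is complete, and we compute its answers directly. This takes $O(n^2(\Lambda+W))$ time in total.

Each remaining pair has a list of $\Lambda$ columns. The greedy hitting set algorithm finds $O((n/\Lambda)\log n)=O(b^4\log n)$ columns that meet all these lists, in $\tilde O(n^2\Lambda)$ time. Assign each pair to one chosen column on its list, and apply Lemma 15 once per chosen column. These calls take $\tilde O(n^3/b)$ time. ∎

We now use Grouped-Minimum to compute a union of intervals on every edge.

**Lemma 17.** *Let $A\in\{0,\dots,W\}^{n\times n}$. Let $E$ be a symmetric set of pairs with integers $0\le\ell_{uv}=\ell_{vu}<W$. In $\tilde O(n^3/b^\eta)$ time, we can find, for every $(u,v)\in E$, all integers of $[0,\ell_{uv}]$ outside*
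$$\bigcup_{w\in[n]}\,[A_{uw},\ \ell_{uv}-A_{vw}].$$
*An interval whose left endpoint exceeds its right endpoint is empty.*

*Proof.* The interval of $w$ on $(u,v)$ has *type* $(j,r)$ if
$$\lfloor\ell_{uv}/2^j\rfloor-\lfloor A_{uw}/2^j\rfloor-\lfloor A_{vw}/2^j\rfloor=r.$$
We use the types $(0,r)$ with $0\le r\le3$, and the types $(j,r)$ with $1\le j\le\log_2W$ and $2\le r\le5$.

Every nonempty interval has at least one of these types. Let $\lambda=\ell_{uv}-A_{uw}-A_{vw}\ge0$ be its length. If $\lambda\le3$, it has type $(0,\lambda)$. Otherwise, choose $j\ge1$ with $2\le\lambda/2^j<4$. Then $\lambda/2^j-1<r<\lambda/2^j+2$, which gives $2\le r\le5$.

Fix one of our types $(j,r)$, and apply Lemma 16 with
$$X_{uw}=\lfloor A_{uw}/2^j\rfloor,\qquad F=A,\qquad Z_{uv}=\lfloor\ell_{uv}/2^j\rfloor-r.$$
The witnesses of $(u,v)$ are exactly the columns whose intervals have this type. Consider the witnesses with $X_{uw}=a$. They all have $X_{vw}=a'$, where $a'=Z_{uv}-a$.

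Their intervals have a common point. For $j=0$, they all equal $[a,a+r]$. For $j\ge1$, they all contain $2^j(a+1)$, since $A_{uw}<2^j(a+1)$ and
$$\ell_{uv}-A_{vw}>2^j\lfloor\ell_{uv}/2^j\rfloor-2^j(a'+1)=2^j(a+r-1)\ge2^j(a+1).$$
If $T(u,v,a)$ is finite, their union is therefore the single interval
$$[\,T(u,v,a),\ \ell_{uv}-T(v,u,a')\,].$$

Over all $O(\log n)$ types, each pair receives $O(W\log n)$ intervals with the same union as its original $n$ intervals. Sorting and scanning them finds the uncovered integers in $\tilde O(n^2W)$ total time. ∎

With this lemma, we can search all edges for a center at once.

*Proof of Theorem 4.* Compute all distances using Fact 10. By Fact 7, it suffices to find a point of minimum, or approximately minimum, eccentricity.

**Searching Integer Positions.** Let $D$ be an $n\times n$ matrix of polynomially bounded nonnegative integers. Suppose a set of edges carries integer lengths $\ell'_{uv}<W$. We show how to minimize
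$$f(u,v,x)=\max_w\min\{D_{uw}+x,\ D_{vw}+\ell'_{uv}-x\}$$
over these edges and all integers $x\in[0,\ell'_{uv}]$.

For an integer threshold $R$, let $A_{uw}$ be $R-D_{uw}+1$, clipped to the range $[0,W]$. We have $f(u,v,x)>R$ exactly when some $w$ satisfies
$$x\ge A_{uw}\quad\text{and}\quad\ell'_{uv}-x\ge A_{vw}.$$
Clipping does not affect these inequalities, because $x$ and $\ell'_{uv}-x$ lie in $[0,W-1]$. Thus Lemma 17 finds all triples with $f(u,v,x)\le R$. Binary search on $R$ gives a minimizer after $O(\log n)$ calls.

**Exact Solution.** Along an edge, the eccentricity is a maximum of minima of functions of the form $\pm x+z$ with $z\in\mathbb Z$. Two such functions cross only at a multiple of $1/2$. The eccentricity is therefore linear between consecutive multiples of $1/2$, and attains its minimum at one of them.

Run the search with $D=2\operatorname{dist}$, $\ell'=2\ell$ and $W=2\lfloor n^{1-\delta}\rfloor+1$. A minimizer $(u,v,x)$ gives the absolute center $(u,v,x/2)$.

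**Approximate Solution.** Let $q=\lceil n^{1-\delta}\rceil$, and let $r_0$ be the minimum eccentricity of a vertex. Any two vertices are within distance $2\rho$, so $\rho\le r_0\le2\rho$. We keep the best vertex as one candidate. It is optimal if $\rho=r_0$.

Suppose $\rho<r_0$, and let $(u,v,x^*)$ be an absolute center. If $x^*>\rho$, every vertex would be reached through $v$, giving $\operatorname{ecc}(v)\le\rho$, a contradiction. Hence $x^*\le\rho$, and by symmetry $\ell_{uv}-x^*\le\rho$. It is therefore enough to search edges of length at most $2r_0$.

Run the search on these edges with
$$\Delta=\frac{r_0}{6q},\qquad D_{uw}=\left\lceil\frac{\operatorname{dist}(u,w)}{\Delta}\right\rceil,\qquad \ell'_{uv}=\left\lceil\frac{\ell_{uv}}{\Delta}\right\rceil,\qquad W=12q+1.$$
On the optimal edge, the position $\lfloor x^*/\Delta\rfloor$ has $f\le\rho/\Delta+3$. Conversely, for any searched triple $(u,v,x)$, the point $(u,v,\min\{x\Delta,\ell_{uv}\})$ is within $x\Delta$ of $u$ and within $(\ell'_{uv}-x)\Delta$ of $v$. Its eccentricity is thus at most $\Delta f(u,v,x)$. A minimizer gives a point of eccentricity at most
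$$\rho+3\Delta=\rho+\frac{r_0}{2q}\le\Big(1+\frac1q\Big)\rho.$$
We return the better of this point and the best vertex.

**Time Complexity.** In both cases $W=O(n^{1-\delta})$, so $b^\eta=\Omega(n^{\delta\eta^2/10})$. The total time is
$$\tilde O\big(n^{3-\eta}+n^{3-\delta\eta^2/10}\big).$$
Since $\eta^2/10=2.5\cdot10^{-8}$, this is $O(n^{3-c\delta})$ for $c=2\cdot10^{-8}$. Every step is deterministic. ∎
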